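\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}{Example}[section]
\def\eod{\vrule height 6pt width 5pt depth 0pt}
\newenvironment{proof}{\noindent{\bf Proof:}\hspace{.677em}}{\hspace*{\fill}{\eod}\par\medskip}

\begin{document}

\title{A Short Hardness Proof for Scheduling Games\\ with Machine-Dependent Priority Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the game in which every job selects one of several related machines so as to finish as early as possible, and every machine orders its jobs by a list of its own. Ravindran Vijayalakshmi, Schr\"oder and Tamir proved that deciding the existence of a pure Nash equilibrium in this game is NP-complete. We give a simpler, self-contained proof. It reduces from $3$-dimensional matching, using one fast machine and one slow machine per triplet, and it reads the matching off the equilibrium condition of a single job. The same argument gives strong NP-completeness for every fixed rational ratio, other than $1$, between the two speeds.
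\end{abstract}

\section{Introduction}
When jobs choose their own machines, a schedule can be expected to last only if no job gains by moving. Whether such a schedule exists depends on how the machines order their jobs. If they all run at one speed, or all use one order, a stable schedule can be built greedily. Ravindran Vijayalakshmi, Schr\"oder and Tamir~\cite{RST} showed that when both speeds and orders vary, there may be no stable schedule, and that it is NP-complete to tell whether there is one. This paper gives a simpler proof of their NP-completeness theorem.

\subsection{The Model}
We use the model of~\cite{RST}. A \emph{scheduling game} has a finite set $N$ of jobs and a finite set $M$ of machines. Job $i$ has a processing time $p_i>0$. Machine $j$ has a speed $s_j>0$ and a \emph{priority list} $\pi_j$, which is a linear order of $N$; we write $\pi_j(i)$ for the position of job $i$ in it. All input numbers are rational.

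A \emph{profile} $\sigma\in M^N$ specifies a machine for each job. If $\sigma_i=j$, then the \emph{cost} of job $i$ is its completion time,
\[
C_i(\sigma)=\frac1{s_j}\sum_{k:\ \sigma_k=j,\ \pi_j(k)\le\pi_j(i)}p_k .
\]
A profile is a \emph{pure Nash equilibrium (NE)} if no job can strictly lower its cost by moving alone to another machine. The \emph{load} of a machine is the total processing time of the jobs on it.

\subsection{Our Contribution}
We reprove Theorem~2.1 of~\cite{RST}, which states that the existence of an NE is NP-complete to decide. As in the original proof, all speeds and processing times are constants, so the hardness holds in the strong sense. The only external result we use is the NP-hardness of $3$-dimensional matching.

The reduction in~\cite{RST} has three parts: machines that encode the matching instance, a separate three-machine game with no NE, and a machine that connects the two. If there is no matching, an uncovered element moves to the connecting machine and drives out another job, which then joins the three-machine game and destabilizes it. A family of very long jobs keeps the parts from interacting in any other way. To verify this, one locates the jobs of each part in an arbitrary NE, checks that the parts are isolated, and analyzes the three-machine game by cases.

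We let the slow machines of the unstable game encode the matching instance themselves. The connecting machine and the isolating jobs disappear, and so do the arguments about them. Moreover, in deriving a matching from an NE, we never consider the incentives of the jobs that represent elements. We show that one particular job is on the fast machine, and that it stays there only if the slow machines display a perfect matching. Table~\ref{tab:compare} compares the two constructions.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & Reduction of~\cite{RST} & This paper\\
\hline\hline
Machines other than one per triplet & $4$ & $1$\\ \hline
Forms of priority list & $4$ & $2$\\ \hline
Individually specified jobs & $6$ & $3$\\ \hline
Distinct processing times & $8$ & $5$\\ \hline
Separate non-existence argument & needed & not needed\\ \hline
\end{tabular}
\caption{The two reductions.}
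\label{tab:compare}
\end{table}

As a by-product, the problem is hard even if all machines but one have the same speed and the remaining machine is only slightly faster (Theorem~\ref{thm:ratio}).

\subsection{Related Work}
Local scheduling policies for selfish jobs were introduced by Christodoulou et al.~\cite{CKN} under the name of coordination mechanisms, and were studied further by Immorlica et al.~\cite{ILMS}. For arbitrary priority lists, an NE exists if the machines have equal speeds, if they share one list, if there are two of them, or if all jobs have unit length; see~\cite{RST} and the references there.

The closest work is~\cite{RST}, from which we take two ingredients. The first is the cycle of deviations in their five-job game with no NE, which we recall in Example~\ref{ex:cycle}. The second is the use of one machine per triplet, which favors the three elements of that triplet, together with dummy jobs that occupy the machines of unselected triplets. This way of encoding a matching goes back to Lenstra, Shmoys and Tardos~\cite{LST}. What we add is a way to realize both ingredients on the same machines, and the shorter analysis that results.

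Later hardness results concern variants of the game. Borenstein and Tamir~\cite{BT} treat time-dependent processing times, again by triggering an unstable subgame when no matching exists. Lavie and Tamir~\cite{LT} treat jobs that care about the rank of their completion time, with a reduction that uses only triplet machines. Both results are for identical machines, where the present game always has an NE, so they depend on the modified costs.

\section{Hardness of Deciding Equilibrium Existence}
We begin with the small game that underlies the reduction. It is Example~2.1 of~\cite{RST} with different processing times. It serves as motivation only, and the proofs do not refer to it.

\begin{example}\label{ex:cycle}
{\em
Jobs $a,b,c,d,e$ have processing times $9,8,10,18,1$. A fast machine has speed $1$ and list $(a,b,c,d,e)$. Two slow machines have speed $1/2$ and list $(e,d,b,c,a)$. In an NE, $a$ would be on the fast machine, $e$ on a slow one, and $d$ apart from $e$. If $d$ is on the fast machine, then $b$ takes the other slow machine and $c$ takes the fast one, so $d$ wants to leave ($36<37$). If $d$ is on the other slow machine, then $b$ takes the fast machine and $c$ joins $e$, so $d$ wants to return ($35<36$). Hence there is no NE.
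}
\end{example}

The cycle would stop if $c$ found three more units of work ahead of it on the machine of $e$, since $c$ would then stay on the fast machine ($27<28$). We therefore make many copies of $d$ and $e$, and arrange that only a perfect matching can supply three such units behind every copy of $e$.

\begin{theorem}\label{thm:main}
Deciding whether a scheduling game has an NE is NP-complete. This holds even if one machine has speed $1$, all others have speed $1/2$, and all processing times lie in $\{1,8,9,10,18\}$.
\end{theorem}
\begin{proof}
The problem is in NP, since a profile is checked by evaluating fewer than $|N||M|$ moves.

We reduce from \emph{$3$-dimensional matching}, which is NP-hard~\cite{Karp}. We are given disjoint sets $X,Y,Z$ of $q$ elements each and a set of triplets $T\subseteq X\times Y\times Z$. The question is whether $T$ contains a \emph{perfect matching}, that is, $q$ pairwise disjoint triplets. We assume $|T|>q$, as other instances are trivial.

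The game $G_T$ has a \emph{fast} machine $M_0$ of speed $1$ and, for each $t\in T$, a \emph{slow} machine $M_t$ of speed $1/2$. Its jobs are:
\begin{enumerate}
\item Three jobs $a,b,c$, with $p_a=9$, $p_b=8$ and $p_c=10$.
\item $|T|$ \emph{dummies}: a set $D$ of $|T|-q$ \emph{long} ones with processing time $18$, and a set $E$ of $q$ \emph{short} ones with processing time $1$.
\item An \emph{element job} with processing time $1$ for each element of $X\cup Y\cup Z$.
\end{enumerate}
The priority lists of $M_0$ and of $M_t$, for $t=(x,y,z)$, are
\[
\pi_0=(a,b,c,D,\ldots),\qquad \pi_t=(E,D,b,x,y,z,c,\ldots).
\]
The dots stand for all remaining jobs. Their order, and the order within $D$ and $E$, is arbitrary. The game can be built in polynomial time.

\begin{claim}\label{cl:yes}
If $T$ contains a perfect matching, then $G_T$ has an NE.
\end{claim}
\begin{proof}
Put $a,b,c$ on $M_0$. For each triplet $t$ of the matching, put one short dummy and the three elements of $t$ on $M_t$. Put one long dummy on each remaining slow machine.

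Every slow machine now has load at least $4$ and holds a dummy, which has priority over $b$. Job $c$ would be last on any slow machine it moved to. So would an element job, since it belongs to only one triplet of the matching. This gives the following costs, and no move is profitable.
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
Job & Current cost & After moving to $M_0$ & After moving to a slow machine\\
\hline\hline
$a$ & $9$ & -- & $\ge 2\cdot 9=18$\\
$b$ & $17$ & -- & $\ge 2(1+8)=18$\\
$c$ & $27$ & -- & $\ge 2(4+10)=28$\\
long dummy & $36$ & $45$ & $\ge 2\cdot 18=36$\\
short dummy & $2$ & $28$ & $\ge 2\cdot 1=2$\\
element job & $\le 8$ & $28$ & $\ge 2(4+1)=10$\\
\hline
\end{tabular}
\end{center}
\end{proof}

\begin{claim}\label{cl:no}
If $G_T$ has an NE, then $T$ contains a perfect matching.
\end{claim}
\begin{proof}
Let $\sigma$ be an NE. Job $a$ is on $M_0$, since it pays $9$ there and at least $18$ elsewhere. For each dummy $i$, one of the $|T|$ slow machines holds none of the other $|T|-1$ dummies, and $i$ would be first on it. Hence
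\begin{equation}\label{eq:dummy}
C_i(\sigma)\le 2p_i\qquad\text{for every dummy } i.
\end{equation}

\emph{Every slow machine holds exactly one dummy.} Suppose that a dummy is on $M_0$. It waits for $a$, so by~\eqref{eq:dummy} it is long. Some slow machine has no dummy and offers $b$ the cost $16<9+8$, so $b$ is not on $M_0$. Then $c$ pays $9+10=19$ on $M_0$ and at least $20$ elsewhere, so $c$ is on $M_0$. The long dummy therefore pays at least $9+10+18=37>36$, contradicting~\eqref{eq:dummy}. Thus all $|T|$ dummies are on slow machines, and by~\eqref{eq:dummy} no two share a machine.

\emph{Jobs $b$ and $c$ are on $M_0$.} Job $b$ pays $17$ on $M_0$ and at least $2(1+8)=18$ elsewhere, so it is on $M_0$. If $c$ were not on $M_0$, a long dummy (one exists, as $|T|>q$) could move there and pay $9+8+18=35$ instead of $36$.

Consequently $c$ pays $27$. Let $M_t$ be one of the $q$ machines with a short dummy. If at most two elements of $t$ were on $M_t$, then $c$ could move there and pay at most $2(1+2+10)=26$. So each of these $q$ machines holds all three elements of its triplet. Since no job is on two machines, these $q$ triplets are pairwise disjoint.
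\end{proof}

By Claims~\ref{cl:yes} and~\ref{cl:no}, $G_T$ has an NE exactly when $T$ contains a perfect matching.
\end{proof}

The speed $1/2$ was chosen to make the numbers small integers. Any other slow speed works after four numbers are changed.

\begin{theorem}\label{thm:ratio}
Fix a rational $s$ with $0<s<1$. Deciding whether an NE exists is NP-complete for games in which one machine has speed $1$, all others have speed $s$, and the processing times take at most five values, which depend only on $s$.
\end{theorem}
\begin{proof}
Let $r=1/s>1$. In $G_T$, give the slow machines speed $s$, keep the unit jobs, and set
\[
p_a=(r-1)(4r+1),\qquad p_b=4r,\qquad p_c=4r+2,\qquad p_d=\frac{r(4r+1)}{r-1},
\]
where $p_d$ is the processing time of a long dummy. We have $p_a+p_b=4r^2+r-1$, $p_a+p_c=4r^2+r+1$ and $(r-1)p_d=4r^2+r$. These identities give the inequalities below, each of which replaces the numerical comparison shown beside it.
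\begin{align*}
rp_b<p_a+p_b&<r(1+p_b) && (16<17<18)\\
p_a+p_c&<rp_c && (19<20)\\
r(3+p_c)<p_a+p_b+p_c&<r(4+p_c) && (26<27<28)\\
p_a+p_b+p_d<rp_d&<p_a+p_c+p_d && (35<36<37)
\end{align*}
The two claims use four further facts, and all remain true. Job $a$ prefers $M_0$, as $p_a<rp_a$. Short dummies avoid $M_0$, as $r<p_a+1$. In Claim~\ref{cl:yes}, element jobs avoid $M_0$, as $4r<p_a+p_b+p_c$, and every slow machine has load at least $4$, as $p_d>4$. Both proofs therefore apply, with $rp_i$ in place of $2p_i$ in~\eqref{eq:dummy}.
\end{proof}

\section{Conclusion and Open Problems}
We proved the NP-completeness of equilibrium existence by encoding a matching instance directly on the slow machines of an unstable game. The proof also shows how little is needed for hardness. On identical machines an NE always exists, and speeding up a single machine by any fixed rational factor makes existence strongly NP-complete to decide. Our reduction does not address two natural questions.
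\begin{itemize}
\item An NE always exists if all processing times are equal, and the problem is hard with five different values. What is the least number of values for which it is hard?
\item The number of machines in $G_T$ grows with $T$. What is the complexity of the problem for a fixed number $m\ge3$ of machines?
\end{itemize}

\end{document}
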